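\documentclass[11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{A short proof of Pintz's theorem on the parity of shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By Chen's theorem \cite{Che}, $p+2$ has at most two prime factors for
infinitely many primes $p$. Because of the parity phenomenon, classical sieve
arguments do not tell us whether the number of factors is odd or even. Write
$\lambda(n)=(-1)^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors of
$n$ with multiplicity. In 2010 Pintz \cite{Pin} showed that odd parity can be
forced if the shift is allowed to vary a little.

\begin{theorem}\label{th:1}
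For some even $d$ with $0<|d|\le 16$, infinitely many primes $p$ satisfy
$\lambda(p+d)=-1$.
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem and of the
general statement behind it, \cite[Theorem~3]{Pin}. Let
$\HH=\{h_1,\dots,h_k\}$ be a set of $k$ non-negative integers, and let $\nu_p$
be the number of residue classes it meets modulo the prime $p$. The set is
\emph{admissible} if $\nu_p<p$ for every $p$.

\begin{theorem}\label{th:2}
Suppose that $\HH$ is admissible and $k=6$. Let $r\in\mathbb Z$ and
$\sigma=\pm1$. Then infinitely many positive integers $n$ have at least one of
the following properties:

{\rm (i)} two of the numbers $n+h_i$ are prime;

{\rm (ii)} one of the numbers $n+h_i$ is prime, and $\lambda(n+r)=\sigma$.
\end{theorem}

To deduce Theorem~\ref{th:1}, take $\sigma=-1$, $r=8$ and, as in \cite{Pin},
$\HH=\{0,4,6,10,12,16\}$. This set misses the classes $1\bmod 2$, $2\bmod 3$
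and $3\bmod 5$, so it is admissible. In case (i) we use $d=h_j-h_i$, and in
case (ii) we use $d=8-h_i\in\{\pm2,\pm4,\pm8\}$. One of these finitely many
values occurs infinitely often. The same choice gives Theorem~$1'$ of
\cite{Pin}, and $r=18$ gives Theorem~$1''$ there, in which $0<d\le18$.

Pintz's proof rests on the Bombieri--Vinogradov theorem, for the primes and for
$\lambda$, and on two asymptotic formulas of Goldston, Pintz and
Y\i ld\i r\i m \cite[Propositions 1 and 2]{GPY}. Most of the sieve work lies in
these formulas. They were proved by moving double contour integrals into the
zero-free region of $\zeta$, an argument shortened in \cite{GMPY}. Formulas
serving the same purpose can be obtained from Selberg's diagonalization and mean
value theorems for multiplicative functions with coprimality conditions
\cite{GGPY}, \cite{May}, or from Fourier integrals \cite{Pol}.

Recent preprints go much further by different methods. OpenAI \cite{Ope}
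obtains $\mu(p-1)=1$ infinitely often. L\"u, Wang and Wu \cite{LWW} obtain
$\sum_{p\le x}\mu(p+2)=o(\pi(x))$, and with it Theorem~\ref{th:1} for $d=2$, in
about 75 pages centred on a Type~II estimate. We use none of these results.

We keep Pintz's way of detecting (i) and (ii), and the two
Bombieri--Vinogradov theorems. The asymptotic formulas turn out to be
unnecessary, for two reasons. First, we choose a weight for which orthogonality
gives the two required bounds at once, with no error terms or coprimality
conditions. Second, if the theorem were false, the resulting inequality would
hold at \emph{every} scale, so we may average it over the scale. This leaves
only two Euler products in a real variable, and even these need only be
compared, not evaluated.

\section{Conditional theorems}

Put $\varpi(n)=\log n$ if $n$ is prime and $\varpi(n)=0$ otherwise. We call
$\vartheta\in(0,1]$ a \emph{level of distribution} if, for all fixed
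$0<\alpha<\vartheta$ and $A>0$,
\begin{align}
\sum_{q\le x^\alpha}\max_{(a,q)=1}
\biggl|\sum_{\substack{n\le x\\ n\equiv a\ (q)}}\varpi(n)
-\frac{x}{\varphi(q)}\biggr|&\ll\frac{x}{\log^A x},\label{eq:BVp}\\
\sum_{q\le x^\alpha}\max_{a}
\biggl|\sum_{\substack{n\le x\\ n\equiv a\ (q)}}\lambda(n)\biggr|
&\ll\frac{x}{\log^A x}.\label{eq:BVl}
\end{align}
The only deep fact we need is the classical one that $\vartheta=1/2$ is a level
of distribution.

\begin{rema}
For \eqref{eq:BVp} with $\alpha<1/2$ see \cite[Chapter 28]{Dav}. The analogue
for multiplicative functions such as $\lambda$ goes back to Wolke \cite{Wol}.
A convenient reference is \cite[Theorem 1.8]{FT} with $f=\lambda$ and $D=K=1$.
It gives \eqref{eq:BVl} for $\alpha<1/2$, with the maximum restricted to
$(a,q)=1$ and with
\[
\frac1{\varphi(q)}\sum_{\substack{n\le x\\ (n,q)=1}}\lambda(n)
=\frac1{\varphi(q)}\sum_{d\mid q}\mu^2(d)\sum_{m\le x/d}\lambda(m)
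\]
subtracted from the inner sum. By the prime number theorem this term is
$\ll x/(\varphi(q)\log^{A+1}x)$, so it may be omitted. If $(a,q)=e>1$, then
writing $n=em$ leads to a sum over $m\le x/e$ in a reduced class modulo
$q/e\le(x/e)^\alpha$. Summing over $e\le x^\alpha$ costs one logarithm, and
\eqref{eq:BVl} follows.
\end{rema}

Since the proof is the same for every $\vartheta$, we also recover the
conditional result \cite[Theorem~5]{Pin}.

\begin{theorem}\label{th:3}
Theorem~\ref{th:2} holds with $k=2,3,4,5$ if, respectively,
$\vartheta=0.729$, $0.616$, $0.554$, $0.515$ is a level of distribution.
\end{theorem}

\section{Proofs of Theorems \ref{th:2} and \ref{th:3}}

Fix an admissible $\HH$, the numbers $r$ and $\sigma$, a level of distribution
$\vartheta$, and $0<\alpha<\vartheta$. Constants may depend on these data. Given
a real $R\ge1$, define $N$ by $(3N)^\alpha=R^2$, and write $n\sim N$ for
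$N<n\le2N$.

Assume that only finitely many $n$ satisfy (i) or (ii). Then for all
sufficiently large $R$, say $R\ge R_0$, we have
\begin{equation}\label{eq:b}
b(n):=\sum_{i=1}^k\varpi(n+h_i)-\frac{1-\sigma\lambda(n+r)}2\,\log 3N\le0
\qquad(n\sim N).
\end{equation}
Indeed, at most one $n+h_i$ is prime, and if one is, then
$\lambda(n+r)=-\sigma$. We shall sum \eqref{eq:b} against a square $w(n)^2$.

For a function $f$ on $\mathbb Z$ with period $q$, put
\[
\E f=\frac1q\sum_{a\bmod q}f(a),\qquad
\E_i f=\frac1{\varphi(q)}\sum_{\substack{a\bmod q\\ (a+h_i,q)=1}}f(a)
\quad(1\le i\le k).
\]
These means do not depend on the period chosen. Under each of them, residues
modulo distinct primes are independent, by the Chinese remainder theorem.

Let $\delta_p(n)=1$ if $p\mid\prod_i(n+h_i)$, and $\delta_p(n)=0$ otherwise.
Then $\E\delta_p=\nu_p/p$ and $\E_i\delta_p=(\nu_p-1)/(p-1)$. We normalize
$\delta_p$ so that these means become $0$ and $1$, setting
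\[
X_p=\frac{p-1}{p-\nu_p}\,(\nu_p-p\,\delta_p).
\]
Let $g$ and $g_1$ be the multiplicative functions supported on squarefree
numbers with
\[
g(p)=\frac{\nu_p}{p-\nu_p},\qquad g_1(p)=\frac{\nu_p-1}{p-\nu_p}.
\]
An indicator with mean $\rho$ has variance $\rho(1-\rho)$. Hence
\begin{equation}\label{eq:mom}
\begin{aligned}
\E X_p&=0,&\qquad \E X_p^2&=(p-1)^2g(p),\\
\E_iX_p&=1,&\qquad \E_i(X_p-1)^2&=p^2g_1(p).
\end{aligned}
\end{equation}

Let $y:[1,\infty)\to[0,\infty)$ be non-increasing, with $y(t)=0$ for $t>R$. Our
weight is
\begin{equation}\label{eq:w}
w=\sum_{m\le R}\frac{y(m)}m\,X_m,\qquad X_m=\prod_{p\mid m}X_p.
\end{equation}
Here $m$ runs over \emph{all} positive integers up to $R$, squarefree or not,
and $X_m$ depends only on $\operatorname{rad}m=\prod_{p\mid m}p$.

\begin{lemma}\label{lem:1}
For $1\le i\le k$ we have
\[
\E w^2\le I:=\sum_{q\le R}g(q)\,y(q)^2,\qquad
\E_iw^2\ge J:=\sum_{q\le R}g_1(q)\biggl(\int_q^Ry(t)\,\frac{dt}t\biggr)^2.
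\]
\end{lemma}

\begin{proof}
Let $q$ run over squarefree numbers. By \eqref{eq:mom}, the $X_q$ are
orthogonal under $\E$, and $\E X_q^2=\varphi(q)^2g(q)$. The coefficient of
$X_q$ in $w$ satisfies
\[
0\le\sum_{\operatorname{rad}m=q}\frac{y(m)}m
\le y(q)\prod_{p\mid q}\Bigl(\frac1p+\frac1{p^2}+\cdots\Bigr)
=\frac{y(q)}{\varphi(q)}.
\]
This gives the first inequality.

Likewise the functions $Y_q=\prod_{p\mid q}(X_p-1)$ are orthogonal under
$\E_i$, and $\E_iY_q^2=q^2g_1(q)$. Since $X_m=\sum_{q\mid m}Y_q$, the
coefficient of $Y_q$ in $w$, for $q\le R$, is
\[
\sum_{j\ge1}\frac{y(qj)}{qj}\ge\int_1^\infty\frac{y(qt)}{qt}\,dt
=\frac1q\int_q^Ry(t)\,\frac{dt}t.
\]
This gives the second.
\end{proof}

The next lemma is the usual application of the level of distribution.

\begin{lemma}\label{lem:2}
For large $R$ we have, uniformly in the function $y$,
\[
\frac1N\sum_{n\sim N}b(n)w(n)^2
=\sum_{i=1}^k\E_iw^2-\frac{\log 3N}2\,\E w^2+O\bigl(y(1)^2\bigr).
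\]
\end{lemma}

\begin{proof}
For $q\le R^2$, which is less than $N$, put
\[
\Delta(q)=\max_a\biggl|\frac1N\sum_{\substack{n\sim N\\ n\equiv a\ (q)}}b(n)
-\frac{\#\{i:(a+h_i,q)=1\}}{\varphi(q)}+\frac{\log3N}{2q}\biggr|.
\]
Trivially $\Delta(q)\ll(\log N)/q$. A class that is not reduced modulo $q$
contains no prime exceeding $N$. So \eqref{eq:BVp} and \eqref{eq:BVl}, used with
an exponent between $\alpha$ and $\vartheta$, give
$\sum_{q\le R^2}\Delta(q)\ll\log^{-A}N$ for every $A$. Let $\tau$ be the divisor
function. For fixed $B$ and large enough $A$, Cauchy's inequality yields
\begin{equation}\label{eq:err}
\sum_{q\le R^2}\tau(q)^B\Delta(q)
\ll\biggl(\log N\sum_{q\le N}\frac{\tau(q)^{2B}}q\biggr)^{1/2}
\log^{-A/2}N\ll1.
\end{equation}

If $f$ has period $q\le R^2$, then splitting into residue classes shows that
\[
\biggl|\frac1N\sum_{n\sim N}b(n)f(n)-\sum_{i=1}^k\E_if
+\frac{\log3N}2\,\E f\biggr|\le q\,\Delta(q)\,\E|f|.
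\]
Expand $w^2$, and apply this to $f=X_mX_{m'}/(mm')$ with $q=[m,m']$. We have
$\E|X_p|=2\nu_p(p-1)/p\le2k$. We also have $\E X_p^2\le k^2p$, because
$p-1\le\nu_p(p-\nu_p)$. Since $2k$ and $k^2$ are at most $2^{2k}$, independence
gives
\[
q\,\E|f|\le\tau(q)^{2k}\,\frac{[m,m']\,(m,m')}{mm'}=\tau(q)^{2k}.
\]
Each $q$ arises from at most $\tau(q)^2$ pairs $m,m'$, and
$y(m)y(m')\le y(1)^2$. The lemma now follows from \eqref{eq:err} with $B=2k+2$.
\end{proof}

Recall that $\frac12\log3N=\alpha^{-1}\log R$. Combining \eqref{eq:b} with the
two lemmas, we find that
\begin{equation}\label{eq:key}
\alpha kJ\le I\log R+C\,y(1)^2
\end{equation}
for $R\ge R_0$, with $C$ independent of $R$ and $y$. For $R<R_0$ we have
$J\ll y(1)^2$ trivially. So, after increasing $C$, \eqref{eq:key} holds for
every $R\ge1$.

Averaging \eqref{eq:key} over $R$ will produce the series
\[
D(s)=\sum_{q\ge1}\frac{g(q)}{q^s},\qquad
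D_1(s)=\sum_{q\ge1}\frac{g_1(q)}{q^s}.
\]
Both converge for real $s>0$, since $0\le g_1(p)\le g(p)\ll1/p$.

\begin{lemma}\label{lem:3}
As $s\to0^+$ we have $D_1(s)\sim sD(s)$ and $-D'(s)/D(s)\le k/s+O(1)$.
\end{lemma}

\begin{proof}
The Euler factor of $\zeta(1+s)D_1(s)/D(s)$ at $p$ is
\[
\frac{1+g_1(p)p^{-s}}{(1-p^{-1-s})(1+g(p)p^{-s})}.
\]
It equals $1$ at $s=0$. It is $1+O(p^{-2})$ uniformly for $s\ge0$, since
$g(p)-g_1(p)=1/p+O(p^{-2})$. Thus the product tends to $1$, while
$\zeta(1+s)\sim1/s$. Next, $g(p)\le k/p+O(p^{-2})$ gives
\[
-\frac{D'(s)}{D(s)}\le\sum_p\frac{g(p)\log p}{p^s}
\le-k\,\frac{\zeta'(1+s)}{\zeta(1+s)}+O(1)=\frac ks+O(1).\qedhere
\]
\end{proof}

Now fix $u\ge0$. For $s>0$ take
\[
y(t)=1+us\log(R/t)\qquad(1\le t\le R),
\]
and integrate \eqref{eq:key} over $R\ge1$ against $sR^{-s-1}\,dR$. All terms are
non-negative, so we may integrate term by term. In the term with index $q$,
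substitute $R=qe^{v/s}$ with $v\ge0$. The measure becomes $q^{-s}e^{-v}\,dv$,
and
\[
y(q)=1+uv,\qquad \int_q^Ry(t)\,\frac{dt}t=\frac{v+uv^2/2}s,\qquad
\log R=\log q+\frac vs.
\]
Using $\int_0^\infty v^je^{-v}\,dv=j!$, we obtain
\[
\alpha k(2+6u+6u^2)\frac{D_1(s)}{s^2}
\le(1+2u+2u^2)\bigl(C-D'(s)\bigr)+(1+4u+6u^2)\frac{D(s)}s.
\]
Divide by $D(s)/s$, which is at least $1/s$. Let $s\to0^+$, using
Lemma~\ref{lem:3}, and then let $\alpha\to\vartheta$. The result is
\begin{equation}\label{eq:final}
\vartheta k(2+6u+6u^2)\le k(1+2u+2u^2)+1+4u+6u^2.
\end{equation}

For $k=6$, $\vartheta=1/2$ and $u=1$ this reads $42\le41$. This contradiction
establishes Theorem~\ref{th:2}, and hence Theorem~\ref{th:1}.

For $(k,u)=(2,\frac14)$, $(3,\frac12)$, $(4,1)$, $(5,1)$, inequality
\eqref{eq:final} says that $\vartheta$ is at most
\[
\frac{45}{62}<0.729,\qquad \frac8{13}<0.616,\qquad
\frac{31}{56}<0.554,\qquad \frac{18}{35}<0.515,
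\]
respectively. Theorem~\ref{th:3} follows. \qed

\section{Concluding remarks}

Several ingredients above are borrowed. The function \eqref{eq:b} is Pintz's
\cite{Pin}, up to normalization. Testing it against a square of Selberg type,
with a linear function of $\log(R/t)$ as profile, follows \cite{GPY} and
\cite{Pin}. The orthogonal expansions in Lemma~\ref{lem:1} are a form of
Selberg's diagonalization, and the closest earlier treatment of the sieve is
that of \cite{GGPY}. For $\HH=\{0\}$ and squarefree $q$, the function $X_q$ is
$\mu(q)$ times a Ramanujan sum; the connection between these sums and Selberg's
weights is classical. Comparing a sum over squarefree numbers with a harmonic
sum, by grouping integers according to their radical, is familiar from the
Brun--Titchmarsh inequality; see van Lint and Richert \cite{LR}.

What we have not seen before in this setting is the incorporation of that
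grouping into the weight \eqref{eq:w}, and the average over $R$. The first
removes the changes of variables and the coprimality conditions. The second
removes the need to evaluate $I$ or $J$ for any particular $R$. As a result,
once \eqref{eq:BVp} and \eqref{eq:BVl} are granted, the proof needs no contour
or Fourier integral, no asymptotic mean value theorem and no singular series.
Of $\zeta$ it uses only the Euler product and the pole at $1$, approached along
the real axis.

The averaging shows that infinitely many $n$ exist, which is what
Theorems~\ref{th:1}--\ref{th:3} assert, but it does not place one in every large
dyadic interval. We have not treated the separate results of \cite{Pin} on
almost primes and on the number of solutions.

\end{document}
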